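\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist{leftmargin=*}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Rom}{\RR_{\mathrm{om}}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\UT}{UT}
\DeclareMathOperator{\ad}{ad}

\title[The closure theorem for o-minimal flows]{A short proof of the closure theorem for o-minimal flows on nilmanifolds}
\author{Claude}
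\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a subset of a real unipotent group $G$, definable in an o-minimal
expansion of the real field. Peterzil and Starchenko described the closure of the
image of $X$ in a compact nilmanifold $G/\Gamma$ by finitely many families of cosets
that do not depend on $\Gamma$.

We give a short proof of their theorem, including its dimension and boundedness
clauses, from textbook facts about nilpotent groups and o-minimality. It uses no
$\mu$-stabilizers, no tame pairs, no Baire category argument and no theorem on
unipotent orbit closures.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{real unipotent group} is a real algebraic subgroup $G$ of $\UT(n,\RR)$, the
group of unipotent upper triangular real matrices. Up to isomorphism, these are the
connected, simply connected nilpotent Lie groups. A \emph{lattice} in $G$ is a
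discrete co-compact subgroup $\Gamma$, and $\pi_\Gamma\colon G\to G/\Gamma$ is the
projection. We fix an o-minimal expansion $\Rom$ of the real field, and ``definable''
always means definable in $\Rom$ with parameters. This note concerns the following
question.

\medskip
\emph{Which points of $G/\Gamma$ are limits of points of $\pi_\Gamma(X)$, when
$X\subseteq G$ is definable?}
\medskip

For subgroups the answer belongs to the theory of nilflows and unipotent flows
\cite{AGH,Lesigne,Ratner}, and for polynomial images it comes from the work of Shah
\cite{Shah}. Ullmo and Yafaev \cite{UY} raised the question for definable sets and
abelian varieties. Peterzil and Starchenko answered it for tori in \cite{PS-tori} and
for nilmanifolds in \cite{PS}. See \cite{DV,DS} for further results on commutative
groups, and \cite{PS-limits} for limits of definable families.

The answer is stated in the following terms.

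\begin{defn}
An algebraic subgroup $H\subseteq G$ is \emph{$\Gamma$-rational} if $H\cap\Gamma$ is
a lattice in $H$. For any algebraic subgroup $H$, the smallest $\Gamma$-rational
subgroup containing $H$ is denoted by $H^\Gamma$.
\end{defn}

\begin{thm}[Peterzil--Starchenko \cite{PS}]\label{thm:intro}
For every definable subset $X$ of a real unipotent group $G$ one can find algebraic
subgroups $L_1,\dots,L_m\subseteq G$ of positive dimension and closed definable sets
$C_1,\dots,C_m\subseteq G$ such that
\[
\cl\bigl(\pi_\Gamma(X)\bigr)=\pi_\Gamma\Bigl(\cl(X)\cup\bigcup_{i=1}^m C_iL_i^\Gamma\Bigr)
\]
for all lattices $\Gamma\subseteq G$, and such that:
\begin{enumerate}
\item $\dim C_i<\dim X$ for all $i$;
\item if $L_i$ is maximal under inclusion among $L_1,\dots,L_m$, then $C_i$ is
bounded, and so $\pi_\Gamma(C_iL_i^\Gamma)$ is closed.
\end{enumerate}
\end{thm}

Our purpose is to give a simpler proof of this theorem. The separate equidistribution
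result of \cite{PS} is not treated here.

\subsection{On the proof}

As in \cite{PS}, we attach to $X$ a family of cosets $cH$, here called the
\emph{asymptotes} of $X$, and show that $\cl(X\Gamma)$ is the union of the sets
$cH^\Gamma\Gamma$. Three short arguments replace the main machinery of \cite{PS}.

First, Gaussian elimination shows that $cH$ is an asymptote exactly when $X$
approaches it at points where some basis of the characters of $H$ has separated rates
of growth (Proposition~\ref{prop:criterion}). This condition is first order. Hence
the family of asymptotes is definable, which in \cite{PS} is deduced from the theory
of tame pairs \cite{vdD-limit}. The same condition shows that each asymptote is
reached along a definable curve.

Second, the limit set in $G/\Gamma$ of an unbounded definable curve is invariant
under the flow in its limiting tangent direction. Mautner's argument then gives a
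density criterion for curves (Theorem~\ref{thm:curve}). This replaces the theory of
$\mu$-stabilizers \cite{PS-mu}, the orbit closure theorem of Lesigne and Ratner, and
a Baire category argument for conjugates of a subgroup.

Third, the \emph{maximal} asymptotes are cosets of only finitely many subgroups
(Proposition~\ref{prop:finite}), because asymptotes with distinct groups can
accumulate only inside a larger asymptote. These subgroups are the $L_i$. No lattice
enters this step, which replaces the neat families of \cite{PS} and a second Baire
category argument.

\subsection{On the borrowed ideas}

Asymptotes are the nearest cosets of \cite{PS} (the asymptotic flats of
\cite{PS-tori}), defined in a different way. From \cite{PS} we also keep the use of
standard parts, the induction through a central rational subgroup, the frontier
argument for clause (1), and the covering of $X$ used for clause (2). All of these
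are proved below. The flow attached to a curve is its Peterzil--Steinhorn subgroup
\cite{PSt}; see \cite{Poulios,BSX} for related uses of it. The conjugation argument
in Lemma~\ref{lem:central} is the classical Mautner phenomenon \cite{Mautner,Moore},
and lifting through a central torus is a standard method for nilflows, compare
\cite{AGH,Furst}. The elimination in Proposition~\ref{prop:criterion} is the usual
construction of a valuation basis of an ordered vector space.

\section{Preliminaries}

Throughout, $G$ is a real unipotent group with Lie algebra $\g$ and center $Z$. We
write $|\cdot|$ for the Euclidean norm on matrices. It is submultiplicative, and
$|g|\geq1$ for $g\in G$.

\subsection{Unipotent groups and lattices}

The next two facts are standard, see \cite[Chapters 1 and 5]{CG}.

\begin{fact}\label{fact:groups}\leavevmode
\begin{enumerate}
\item The map $\exp\colon\g\to G$ is a polynomial bijection with polynomial inverse.
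It matches the Lie subalgebras of $\g$ with the algebraic subgroups of $G$, and these
are exactly the closed connected subgroups.
\item Every proper algebraic subgroup of $G$ lies in a normal algebraic subgroup of
codimension one.
\item If $N\subseteq G$ is normal and algebraic, then $G/N$ can be identified with a
real unipotent group so that the quotient map is polynomial.
\item (Malcev coordinates.) For every algebraic subgroup $H$ there is a closed
semialgebraic set $A\subseteq G$ such that multiplication $A\times H\to G$ is a
homeomorphism.
\end{enumerate}
\end{fact}

\begin{fact}\label{fact:lattices}
Let $\Gamma$ be a lattice in $G$.
\begin{enumerate}
\item There is a $G$-invariant Borel probability measure on $G/\Gamma$.
\item The center $Z$ is $\Gamma$-rational, and so is the intersection of two
$\Gamma$-rational subgroups.
\item Let $N$ be normal and $\Gamma$-rational, with quotient map $f\colon G\to G/N$.
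Then $f(\Gamma)$ is a lattice, and the preimage of an $f(\Gamma)$-rational subgroup
is $\Gamma$-rational.
\end{enumerate}
\end{fact}

By (2), the group $H^\Gamma$ exists. The set $\pi_\Gamma(H^\Gamma)$ is compact, so
$H^\Gamma\Gamma$ is closed in $G$.

A \emph{character} of an algebraic subgroup $H$ is a Lie homomorphism
$H\to(\RR,+)$. The characters are the polynomial maps $\lambda\circ\log$, where
$\lambda$ is a linear form on $\h$ that vanishes on $[\h,\h]$. They form a finite
dimensional vector space $H^*$. By Fact~\ref{fact:groups}(2), every proper algebraic
subgroup of $H$ lies in the kernel of a nonzero character of $H$.

We code $H$ by the orthogonal projection of $\g$ onto $\h$, and a character of $H$ by
a vector in $\h\cap[\h,\h]^\perp$. Then the algebraic subgroups of $G$, and their
characters, form semialgebraic families. Convergence of subgroups means convergence
of their codes.

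\subsection{Model theoretic preliminaries}

From o-minimality we need only the following, see \cite{vdD}.

\begin{fact}\label{fact:omin}\leavevmode
\begin{enumerate}
\item (Definable choice.) A definable family of nonempty sets has a definable choice
function.
\item A definable function $(0,\infty)\to\RR$ is $C^1$ on some ray, and it has a
finite limit at $\infty$ if it is bounded.
\item Definable maps do not increase dimension, and $\dim(\cl(Y)\setminus Y)<\dim Y$
for every nonempty definable $Y$.
\item An infinite definable set is uncountable.
\end{enumerate}
\end{fact}

Let $\mathfrak R$ be an $|\RR|^+$-saturated elementary extension of $\RR$, in the
language with a symbol for every relation on $\RR$. Each $Y\subseteq\RR^k$ has an
extension $Y^\sharp\subseteq\mathfrak R^k$. Maps extend as well, and keep their
names. An element of $\mathfrak R^k$ is \emph{finite} if its norm is bounded by a
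real number, and \emph{infinite} otherwise. A finite $\alpha$ has a standard part
$\st(\alpha)\in\RR^k$, and $\cl(Y)$ is the set of standard parts of the finite
elements of $Y^\sharp$.

The finite elements of $G^\sharp$ form a group $\CO(G)$. The map
$\st\colon\CO(G)\to G$ is a homomorphism, and it commutes with continuous maps
defined on $G$.

\section{The asymptotes of a definable set}

From now on $X\subseteq G$ is a fixed definable set.

\begin{defn}
Let $H\subseteq G$ be an algebraic subgroup. An element $h\in H^\sharp$ \emph{fills}
$H$ if $\chi(h)$ is infinite for every nonzero $\chi\in H^*$.
\end{defn}

The identity fills the trivial group. An element that fills a group of positive
dimension is infinite.

\begin{lem}\label{lem:fill}\leavevmode
\begin{enumerate}
\item Every $\alpha\in G^\sharp$ can be written as $ah$, where $a\in\CO(G)$ and $h$
fills some algebraic subgroup of $G$.
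\item If $h$ fills $H$, and $h\in\CO(G)L^\sharp$ for an algebraic subgroup $L$, then
$H\subseteq L$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $\alpha=ah$ with $a\in\CO(G)$ and $h\in H^\sharp$, where $\dim H$ is as
small as possible. Suppose that $\chi(h)$ is finite for some nonzero $\chi\in H^*$.
Choose $w\in\h$ with $\chi(\exp w)=1$, and let $b=\exp(\chi(h)w)$. Then $b\in\CO(G)$
and $b^{-1}h\in(\ker\chi)^\sharp$. So $\alpha=(ab)(b^{-1}h)$ contradicts the choice
of $H$.

(2) Let $G'$ be the smallest algebraic subgroup containing $H$ and $L$. Suppose that
$L\neq G'$, and take a nonzero character $\chi$ of $G'$ that vanishes on $L$. Write
$h=bl$ with $b\in\CO(G)$ and $l\in L^\sharp$. Then $b=hl^{-1}\in(G')^\sharp$, and
$\chi(h)=\chi(b)$ is finite. Since $h$ fills $H$, the character $\chi$ vanishes on
$H$ too, contrary to the minimality of $G'$. Hence $H\subseteq G'=L$.
\end{proof}

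\begin{defn}
Let $c\in G$ and let $H$ be an algebraic subgroup. The coset $cH$ is an
\emph{asymptote} of $X$ if there are $a\in\CO(G)$ and $h\in H^\sharp$ such that
\[
ah\in X^\sharp,\qquad \st(a)=c,\qquad h\text{ fills }H.
\]
We then call $(a,h)$ a \emph{witness} for $(c,H)$.
\end{defn}

The definition depends only on the coset, since for $k\in H$ the pair $(ak,k^{-1}h)$
is a witness for $(ck,H)$. A point $\{c\}$ is an asymptote if and only if
$c\in\cl(X)$.

\begin{prop}\label{prop:criterion}
The following conditions on $c$ and $H$ are equivalent.
\begin{enumerate}
\item The coset $cH$ is an asymptote of $X$.
\item There is a basis $\chi_1,\dots,\chi_d$ of $H^*$ such that for every real $t>0$
some pair $(a,h)\in G\times H$ satisfies
\begin{equation}\label{eq:separated}
\begin{gathered}
ah\in X,\qquad |a-c|<1/t,\\
|\chi_1(h)|>t,\qquad |\chi_{j+1}(h)|>t\,|\chi_j(h)|\quad(1\leq j<d).
\end{gathered}
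\end{equation}
(The second line is omitted when $H$ is trivial.)
\item There are definable maps $a\colon(0,\infty)\to G$ and
$h\colon(0,\infty)\to H$ with $a(t)h(t)\in X$, such that, as $t\to\infty$, we have
$a(t)\to c$ and $|\chi(h(t))|\to\infty$ for every nonzero $\chi\in H^*$.
\end{enumerate}
In particular, the pairs $(c,H)$ for which $cH$ is an asymptote of $X$ form a
definable set.
\end{prop}

\begin{proof}
(1)$\Rightarrow$(2). Let $(a,h)$ be a witness. Start with any basis of $H^*$, and let
$\chi_d$ be a member of it for which $|\chi_d(h)|$ is largest. Replace every other
member $\chi$ by
\[
\chi-\st\bigl(\chi(h)/\chi_d(h)\bigr)\,\chi_d .
\]
We still have a basis, and now $\chi(h)/\chi_d(h)$ is infinitesimal for all $\chi$ in
the span of its other $d-1$ members. Repeat the procedure in that span. We arrive at
a basis in which every ratio $\chi_j(h)/\chi_{j+1}(h)$ is infinitesimal. Also
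$\chi_1(h)$ is infinite. Thus for every real $t>0$ the pair $(a,h)$ solves
\eqref{eq:separated} in $\mathfrak R$, and so there is a solution in $\RR$.

(2)$\Rightarrow$(3). Choose a solution $(a(t),h(t))$ of \eqref{eq:separated}
definably in $t$. If $\chi=r_1\chi_1+\dots+r_k\chi_k$ with $r_k\neq0$, then
$\chi(h(t))/\chi_k(h(t))\to r_k$, while $|\chi_k(h(t))|\to\infty$.

(3)$\Rightarrow$(1). For any positive infinite $t\in\mathfrak R$, the pair
$(a(t),h(t))$ is a witness.

The last statement holds because $d\leq\dim G$, so that (2) is a first order
condition on $c$ and the code of $H$.
\end{proof}

\section{The main result for curves}

In this section $\Gamma$ is a lattice in $G$ and $M=G/\Gamma$. The first lemma does
not involve o-minimality.

\begin{lem}\label{lem:central}
Let $P=\exp(\RR v)$, where $0\neq v\in\g$. There is a $\Gamma$-rational subgroup
$N\subseteq Z$ of positive dimension with the following property: if $D\subseteq M$
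is closed and $P$-invariant, and $ND=M$, then $D=M$.
\end{lem}

\begin{proof}
Give $M$ its invariant probability measure. Then $G$ acts on $L^2(M)$ by isometries,
and $g\mapsto g\varphi$ is continuous for every $\varphi\in L^2(M)$. Let $S$ be the
set of elements of $G$ that fix every $P$-invariant $\varphi\in L^2(M)$. It is a
closed subgroup containing $P$. It also contains $Z\cap\Gamma$, which acts trivially
on $M$.

Suppose that $\exp(\RR u)\subseteq S$ and that $u\in\g$ is not central. Since $\ad u$
is nilpotent, there is $w\in\g$ with $[u,w]\neq0$ and $[u,[u,w]]=0$. For $r\in\RR$
and $k\geq1$ let
\[
g_k=\exp(ku)\exp(rw/k)\exp(-ku)=\exp\bigl(rw/k+r[u,w]\bigr).
\]
If $\varphi$ is $P$-invariant, then it is fixed by $\exp(\pm ku)$, so
\[
\|g_k\varphi-\varphi\|=\|\exp(rw/k)\varphi-\varphi\|\longrightarrow0
\qquad(k\to\infty).
\]
Hence $\exp(\RR[u,w])\subseteq S$. We start with $u=v$ and keep replacing $u$ by
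$[u,w]$. As $\g$ is nilpotent, this ends with a nonzero central $u$ such that
$\exp(\RR u)\subseteq S$.

Thus the identity component $N$ of $S\cap Z$ has positive dimension. The group
$(S\cap Z)/(Z\cap\Gamma)$ is closed in the torus $Z/(Z\cap\Gamma)$, and
$N/(N\cap\Gamma)$ is an open subgroup of it, hence compact. So $N$ is
$\Gamma$-rational.

Now let $D\neq M$ be closed and $P$-invariant. We show that $ND\neq M$. Choose a
nonempty open $V\subseteq M$ and an open neighborhood $W$ of the identity in $N$ with
$WV\cap D=\emptyset$, and let $U=PV$. Since $W$ is central, the set $WU=PWV$ is
disjoint from $D$. By compactness there are $z_1,\dots,z_q\in N$ with
$N=\bigcup_j Wz_j(N\cap\Gamma)$.

The set $U$ has positive measure, because finitely many of its translates cover $M$.
Its indicator function is $P$-invariant, hence fixed by $N$. So each $z_j^{-1}U$
differs from $U$ by a null set, and there is a point $x\in\bigcap_j z_j^{-1}U$. Then
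\[
Nx=\bigcup_j Wz_jx\subseteq WU
\]
is disjoint from $D$, that is, $x\notin ND$.
\end{proof}

\begin{thm}\label{thm:curve}
Let $\sigma\colon(0,\infty)\to G$ be definable. Assume that there are no proper
$\Gamma$-rational subgroup $L\subsetneq G$ and compact set $K\subseteq G$ with
$\sigma(t)\in KL$ for all large $t$. Then every point of $M$ is a limit point of
$\pi_\Gamma(\sigma(t))$ as $t\to\infty$.
\end{thm}

\begin{proof}
We argue by induction on $\dim G$, the case $\dim G=0$ being trivial. Let $\dim G>0$
and let $D\subseteq M$ be the closed set of limit points.

We first find a flow that preserves $D$. The assumption for the trivial subgroup says
that $\sigma$ is unbounded on every ray. So, by o-minimality, on some ray
$[t_0,\infty)$ it is $C^1$ with $\sigma'\neq0$. Let $\xi=\sigma'\sigma^{-1}$, a
definable map into $\g\setminus\{0\}$. By Fact~\ref{fact:omin}(2), $\xi/|\xi|$ tends
to a unit vector $v\in\g$.

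Take $s=\int_{t_0}^t|\xi|$ as a new parameter, and write $\tau(s)=\sigma(t)$ and
$\eta(s)=\xi(t)/|\xi(t)|$. (These maps need not be definable.) Then $\tau'=\eta\tau$
and $|\eta|=1$, so $|\tau(s)|\leq e^s|\tau(0)|$. As $\sigma$ is unbounded,
$s\to\infty$ when $t\to\infty$. The matrix function $Y(r)=\tau(s+r)\tau(s)^{-1}$
solves
\[
Y'(r)=\eta(s+r)Y(r),\qquad Y(0)=I,
\]
and $\eta(s+r)\to v$ as $s\to\infty$, uniformly for bounded $r$. Solutions of a
linear equation depend continuously on its coefficients, so
\[
\lim_{s\to\infty}\tau(s+r)\tau(s)^{-1}=\exp(rv)\qquad\text{for all }r\in\RR.
\]
It follows that $D$ is invariant under $P=\exp(\RR v)$.

Let $N$ be given by Lemma~\ref{lem:central}, and let $f\colon G\to G_1=G/N$ be the
quotient map. The definable curve $f\circ\sigma$ satisfies our assumption for the
lattice $\Gamma_1=f(\Gamma)$. Indeed, every compact $K_1\subseteq G_1$ lies in $f(K)$
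for some compact $K\subseteq G$, and then $f(\sigma(t))\in K_1L_1$ implies
$\sigma(t)\in Kf^{-1}(L_1)$; now use Fact~\ref{fact:lattices}(3).

By induction, every point of $G_1/\Gamma_1$ is a limit point of the image of
$f\circ\sigma$. Since $M$ is compact, the natural map $M\to G_1/\Gamma_1$ therefore
sends $D$ onto $G_1/\Gamma_1$. The fibers of this map are the $N$-orbits, so $ND=M$.
By Lemma~\ref{lem:central}, $D=M$.
\end{proof}

\begin{cor}\label{cor:union}
The set $\cl(X\Gamma)$ is the union of the sets $cH^\Gamma\Gamma$, where $cH$ ranges
over the asymptotes of $X$.
\end{cor}

\begin{proof}
Let $g\in\cl(X\Gamma)$, say $g=\st(\alpha\gamma)$ with $\alpha\in X^\sharp$ and
$\gamma\in\Gamma^\sharp$. By Lemma~\ref{lem:fill}(1), $\alpha=ah$ with $a\in\CO(G)$
and $h$ filling some $H$. For $c=\st(a)$, the coset $cH$ is an asymptote. The element
$h\gamma=a^{-1}\alpha\gamma$ is finite and lies in $(H^\Gamma\Gamma)^\sharp$. Since
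$H^\Gamma\Gamma$ is closed, $g=c\st(h\gamma)\in cH^\Gamma\Gamma$.

Conversely, let $cH$ be an asymptote, with $a(t)$ and $h(t)$ as in
Proposition~\ref{prop:criterion}(3). Suppose that $h(t)\in KL$ for all large $t$,
where $K$ is compact and $L\subseteq H^\Gamma$ is $\Gamma$-rational. Evaluating at an
infinite $t$ and using Lemma~\ref{lem:fill}(2), we get $H\subseteq L$, so
$L=H^\Gamma$. Thus Theorem~\ref{thm:curve} applies to the curve $h(t)$ in the group
$H^\Gamma$, with the lattice $H^\Gamma\cap\Gamma$. For each $g\in H^\Gamma$ it gives
$t_k\to\infty$ with $\pi_\Gamma(h(t_k))\to\pi_\Gamma(g)$. Then
$\pi_\Gamma(a(t_k)h(t_k))\to\pi_\Gamma(cg)$, and hence
$cg\Gamma\subseteq\cl(X\Gamma)$.
\end{proof}

\begin{rem}
By Proposition~\ref{prop:criterion}(2), an algebraic subgroup $H$ is an asymptote of
itself. So the classical formula $\cl(H\Gamma)=H^\Gamma\Gamma$, which we have not
used, is a consequence of Corollary~\ref{cor:union}.
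\end{rem}

\section{Maximal asymptotes}

An asymptote of $X$ is \emph{maximal} if it is not properly contained in another
asymptote of $X$. By dimension, every asymptote lies in a maximal one.

\begin{lem}\label{lem:limit}
Let $c_kH_k$, $k\in\NN$, be asymptotes of $X$ with $c_k\to c$. Let $L$ be an
algebraic subgroup containing all the $H_k$, and assume that no proper algebraic
subgroup of $L$ contains $H_k$ for infinitely many $k$. Then $cL$ is an asymptote of
$X$.
\end{lem}

\begin{proof}
We need a pair $(a,h)\in G^\sharp\times L^\sharp$ with
\[
ah\in X^\sharp,\qquad |a-c|<1/r,\qquad |\chi(h)|>r,
\]
for all integers $r\geq1$ and all nonzero $\chi\in L^*$. Consider finitely many of
these conditions. For large $k$, none of the characters that occur in them vanishes
on $H_k$, and $|c_k-c|<1/r$ for each $r$ that occurs. So any witness for $(c_k,H_k)$
satisfies them. By saturation, some pair satisfies all the conditions.
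\end{proof}

\begin{prop}\label{prop:finite}
Only finitely many subgroups of $G$ have a coset that is a maximal asymptote of $X$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:criterion}, the codes of these subgroups form a definable
set. Suppose that it is infinite, hence uncountable. For each such $H$ pick $c_H$ so
that $c_HH$ is a maximal asymptote. The pairs $(c_H,H)$ form an uncountable subset of
a Euclidean space, so one of them is not isolated. This gives a maximal asymptote
$cH$ and asymptotes $c_kH_k$ with $c_k\to c$ and $H_k\to H$, where the $H_k$ are
pairwise distinct. For large $k$ we have $\dim H_k=\dim H$.

Let $L$ be an algebraic subgroup of least dimension that contains infinitely many
$H_k$, and discard the other terms of the sequence. By Lemma~\ref{lem:limit}, $cL$ is
an asymptote. Passing to the limit, we see that $H\subseteq L$. Moreover $H\neq L$,
since $L$ contains two distinct algebraic subgroups of dimension $\dim H$. This
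contradicts the maximality of $cH$.
\end{proof}

\section{The main theorem}

Let $L_1,\dots,L_m$ be the nontrivial subgroups that have a coset which is a maximal
asymptote of $X$, and let $L_0$ be the trivial group. For $1\leq i\leq m$, use
Fact~\ref{fact:groups}(4) to fix a closed semialgebraic set $A_i$ with
$A_i\times L_i\to G$ a homeomorphism, and put
\[
C_i=\{c\in A_i: cL_i\text{ is an asymptote of }X\}.
\]
No lattice is involved in these definitions. Since
$\cl(\pi_\Gamma(X))=\pi_\Gamma(\cl(X\Gamma))$, the following statement implies
Theorem~\ref{thm:intro}.

\begin{thm}
The sets $C_i$ are closed and definable, and for every lattice $\Gamma\subseteq G$,
\begin{equation}\label{eq:main}
\cl(X\Gamma)=\Bigl(\cl(X)\cup\bigcup_{i=1}^m C_iL_i^\Gamma\Bigr)\Gamma .
\end{equation}
Moreover:
\begin{enumerate}
\item $\dim C_i<\dim X$ for all $i$;
\item if $L_i$ is maximal among $L_1,\dots,L_m$, then $C_i$ is compact, and so is
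$\pi_\Gamma(C_iL_i^\Gamma)$.
\end{enumerate}
\end{thm}

\begin{proof}
The set $C_i$ is definable by Proposition~\ref{prop:criterion}. It is closed by
Lemma~\ref{lem:limit}, applied with $H_k=L=L_i$.

The inclusion $\supseteq$ in \eqref{eq:main} follows from Corollary~\ref{cor:union}.
For the other inclusion, every asymptote $cH$ lies in a maximal one, $cL_i$, with
$0\leq i\leq m$. If $i=0$, then $H$ is trivial and $c\in\cl(X)$. Otherwise
$cL_i=c'L_i$ for some $c'\in C_i$, and
$cH^\Gamma\subseteq cL_i^\Gamma=c'L_i^\Gamma$. Now apply Corollary~\ref{cor:union}
again.

For the two remaining clauses fix $i\geq1$, and let $\rho\colon G\to A_i$ send $g$ to
the unique point of $A_i\cap gL_i$. This map is continuous and semialgebraic. If
$c\in C_i$ and $(a,h)$ is a witness for $(c,L_i)$, then
\begin{equation}\label{eq:rho}
\st\rho(ah)=\st\rho(a)=\rho(c)=c .
\end{equation}

(1) Let $Y=\{(\rho(x),1/|x|):x\in X\}$. For $c$ and $(a,h)$ as above, the element
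$ah\in X^\sharp$ is infinite, because $\dim L_i>0$. So \eqref{eq:rho} gives
$(c,0)\in\cl(Y)\setminus Y$. By Fact~\ref{fact:omin}(3),
$\dim C_i<\dim Y\leq\dim X$.

(2) By Lemma~\ref{lem:fill}(1), and since every asymptote lies in a maximal one,
$X^\sharp\subseteq\bigcup_{j=0}^m\CO(G)L_j^\sharp$. The group $\CO(G)$ is an
increasing countable union of sets $K^\sharp$ with $K\subseteq G$ compact. By
saturation, one such $K$ satisfies
\[
X^\sharp\subseteq\bigcup_{j=0}^m K^\sharp L_j^\sharp .
\]
Assume that $L_i$ is maximal. Let $c\in C_i$, with witness $(a,h)$, and write $ah=bl$
with $b\in K^\sharp$ and $l\in L_j^\sharp$. Then
$h=(a^{-1}b)l\in\CO(G)L_j^\sharp$, so $L_i\subseteq L_j$ by Lemma~\ref{lem:fill}(2).
By maximality $L_i=L_j$, and therefore $\rho(ah)=\rho(b)$. By \eqref{eq:rho},
$c=\rho(\st(b))\in\rho(K)$.

Thus the closed set $C_i$ lies in the compact set $\rho(K)$. Finally,
$\pi_\Gamma(C_iL_i^\Gamma)=C_i\cdot\pi_\Gamma(L_i^\Gamma)$ is a continuous image of a
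product of two compact sets, hence compact.
\end{proof}

\end{document}
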